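\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand\A{\mathbb A}
\newcommand\B{\mathbb B}
\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\N{\mathbb N}
\newcommand\calF{\mathcal F}
\newcommand\calI{\mathcal I}
\newcommand\calJ{\mathcal J}
\newcommand\calP{\mathcal P}
\newcommand\cont{\mathfrak c}
\newcommand\PNfin{\calP(\N)/\mathrm{fin}}
\newcommand\CH{\mathrm{CH}}
\newcommand\0{\mathbf 0}
\newcommand\1{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{Ugly embeddings into $\PNfin$ from stationary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bella, Dow, Hart, Hru\v s\'ak, van Mill and Ursino proved from $\CH$ that a
Boolean algebra of size $\cont$ with uncountable reaping number has a copy in
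$\PNfin$ none of whose non-trivial automorphisms extends to $\PNfin$. We give a
short and elementary proof. It requires only that the ultrafilters of
uncountable character be dense in the Stone space, and so it also answers a
question of those authors.
\end{abstract}

\maketitle

\section{Introduction}

Which automorphisms of a Boolean algebra $\B$ extend to a larger algebra $\A$
depends on how $\B$ is placed in $\A$. For $\A=\PNfin$ this dependence was
studied by Bella, Dow, Hart, Hru\v s\'ak, van Mill and Ursino in \cite{Be}. Under
the Continuum Hypothesis ($\CH$) each algebra of size at most $\cont$ has a copy
in $\PNfin$, by Parovi\v cenko's theorem \cite{Pa}, and even a copy all of whose
automorphisms extend (see \cite[Theorem 2.1]{Be}). At the other extreme, call an
embedding $e:\B\to\PNfin$ \emph{ugly} if the identity is the only automorphism
of $e[\B]$ that extends to an automorphism of $\PNfin$. The main result of
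\cite{Be}, Theorem 3.5 there, reads as follows.

\begin{theorem}[$\CH$]\label{old}
If $|\B|=\cont$ and $\mathfrak r(\B)>\omega$, then $\B$ has an ugly embedding.
\end{theorem}

Here $\mathfrak r(\B)>\omega$ means that for every countable family of non-zero
elements of $\B$ there is a $B\in\B$ such that both $B$ and its complement meet
every member of the family. Question 4.4 of \cite{Be} asks whether it suffices
that $\mathfrak u(\B)>\omega$, that is, that no ultrafilter on $\B$ be countably
generated.

The only earlier proof known to us is the original one. It constructs a map from
$\beta\N\setminus\N$ onto the Stone space of $\B$ whose fibres over a dense set
of points can be told apart. It needs a $G_\delta$-dense set of ultrafilters whose
countable subsets are discrete, and $\cont$ many non-homeomorphic separable
P-sets, which are obtained from \cite{DGS} and \cite{BFM}. The P-sets are then
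planted in the fibres by a recursion that maintains four families of requirements
while it builds the embedding.

We keep from \cite{Be} the plan of giving distinct labels to densely many
ultrafilters and, from Lemma 3.1 there, the use of uncountable character to control
the elements that $\B$ does not split. The simplification is that the labels are
attached \emph{before} anything is embedded. We represent $\B$ on $\omega_1$,
adjoin a ladder system, and embed the resulting algebra by Parovi\v cenko's
recursion, taking each step as freely as possible. This recursion makes no
reference to ultrafilters or labels. The outcome is Theorem \ref{main}, which
contains Theorem \ref{old} and answers the question affirmatively.

Both tools have a history. Disjoint stationary sets are a classical source of
non-isomorphic and of rigid structures; see Shelah \cite{Sh} and Todor\v cevi\'c
\cite{To}, and see Geschke and Shelah \cite[Section 3]{GS} for a coding by ladders
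similar to ours. The free steps are the push-outs used by Dow and Hart \cite{DH}
and by Avil\'es and Brech \cite{AB}. We claim no novelty for the two lemmas of
Section 2, but we prove them in full.

For Boolean algebras we refer to \cite{Ko}. All algebras have $\0\ne\1$, the
complement of $B$ is $B^c$, and ideals and filters, other than ultrafilters, are
allowed to be improper. From set theory we need the basic properties of closed
unbounded sets and Ulam's theorem that $\omega_1$ can be partitioned into
$\omega_1$ stationary sets \cite[Chapter II, \S6]{Ku}.

\section{Generic embeddings}

An embedding $e:\C\to\A$ is a \emph{$\sigma$-embedding} if for each $A\in\A$ the
filter $\{C\in\C: A\le e(C)\}$ is countably generated. We show that under $\CH$
Parovi\v cenko's embedding can be taken to be of this kind. The first lemma is a
form of the usual separation property of $\PNfin$ (compare condition
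$\mathcal R_\omega$ in \cite{vM}).

\begin{lemma}\label{sep}
Let $\calJ_0$ and $\calJ_1$ be ideals of a countable subalgebra $\D$ of $\PNfin$
with $\calJ_0\cap\calJ_1=\{\0\}$. There is a $Y\in\PNfin$ such that
$\calJ_0=\{D\in\D:D\le Y\}$ and $\calJ_1=\{D\in\D:D\le Y^c\}$.
\end{lemma}

\begin{proof}
If $D\in\D\setminus\calJ_i$, then no finite subset of $\calJ_i$ covers $D$, so
diagonalization gives a non-zero $Z_{D,i}\le D$ in $\PNfin$ that is disjoint from
all members of $\calJ_i$. Countably many infinite sets can be shrunk to pairwise
disjoint infinite sets, so we may take all the $Z_{D,i}$ pairwise disjoint. Then
each member of $\calJ_0\cup\{Z_{D,1}:D\in\D\setminus\calJ_1\}$ is disjoint from
each member of $\calJ_1\cup\{Z_{D,0}:D\in\D\setminus\calJ_0\}$. Since $\PNfin$ has
no countable gaps, there is a $Y$ above all members of the first family and
disjoint from all members of the second. This $Y$ works: $Z_{D,0}$ witnesses that
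$D\not\le Y$, and $Z_{D,1}$ that $D\not\le Y^c$.
\end{proof}

\begin{lemma}[$\CH$]\label{sigma}
Every Boolean algebra $\C$ of size at most $\cont$ has a $\sigma$-embedding into
$\PNfin$.
\end{lemma}

\begin{proof}
Write $\C=\{C_\alpha:\alpha<\omega_1\}$ and $\PNfin=\{A_\alpha:\alpha<\omega_1\}$,
and let $\C_\alpha$ be the subalgebra generated by $\{C_\beta:\beta<\alpha\}$. We
define $e$ on $\C_\alpha$ by recursion, taking unions at limits.

Given $e$ on $\C_\alpha$, let $\D$ be generated by
$e[\C_\alpha]\cup\{A_\beta:\beta\le\alpha\}$. Lemma \ref{sep} provides a $Y$ such
that, for all $D\in\D$,
\begin{equation}\label{free}
\begin{aligned}
D\le Y&\iff D\le e(U)\text{ for some $U\in\C_\alpha$ with }U\le C_\alpha,\\
D\le Y^c&\iff D\le e(U)\text{ for some $U\in\C_\alpha$ with }U\le C_\alpha^c.
\end{aligned}
\end{equation}
In particular, for $U\in\C_\alpha$ we have $e(U)\le Y$ iff $U\le C_\alpha$, and
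$e(U)\le Y^c$ iff $U\le C_\alpha^c$. By Sikorski's criterion \cite[\S5]{Ko}, these
two equivalences say exactly that setting $e(C_\alpha)=Y$ extends $e$ to an
embedding of $\C_{\alpha+1}$. This defines $e$.

The step just taken has the following property.
\begin{itemize}
\item[$(*)$] If $\beta\le\alpha$, $C\in\C_{\alpha+1}$ and $A_\beta\le e(C)$, then
there is a $C'\in\C_\alpha$ with $C'\le C$ and $A_\beta\le e(C')$.
\end{itemize}
Indeed, as in \cite[Lemma 2.3]{GS}, write
$C=(V\vee C_\alpha)\wedge(W\vee C_\alpha^c)$ with $V,W\in\C_\alpha$. The elements
$A_\beta\wedge e(V)^c$ and $A_\beta\wedge e(W)^c$ of $\D$ lie below $Y$ and $Y^c$
respectively. By \eqref{free} they lie below $e(V')$ and $e(W')$ respectively, for
some $V'\le C_\alpha$ and $W'\le C_\alpha^c$ in $\C_\alpha$. Take
$C'=(V\vee V')\wedge(W\vee W')$.

Now let $A_\beta\le e(C)$ with $C\in\C$ arbitrary, and let $\gamma$ be least such
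that $A_\beta\le e(C')$ for some $C'\le C$ in $\C_\gamma$. Then $\gamma$ is not a
limit ordinal, and by $(*)$ it is not of the form $\alpha+1$ with
$\alpha\ge\beta$. So $\gamma\le\beta$. Hence the filter
$\{C\in\C:A_\beta\le e(C)\}$ is generated by its intersection with the countable
algebra $\C_\beta$.
\end{proof}

\section{Ugly embeddings}

We now apply Lemma \ref{sigma} to an explicitly defined extension of $\B$.

\begin{theorem}[$\CH$]\label{main}
Suppose that $|\B|\le\cont$ and that each non-zero element of $\B$ belongs to an
ultrafilter which is not countably generated. Then $\B$ has an ugly embedding.
\end{theorem}

\begin{proof}
Choose a set $P$ of at most $\omega_1$ ultrafilters on $\B$, none of them countably
generated, such that each non-zero element belongs to one of them. Partition
$\omega_1$ into stationary sets $S_p$, $p\in P$, and identify $B\in\B$ with
$\bigcup\{S_p:B\in p\}$. This makes $\B$ a subalgebra of $\calP(\omega_1)$ whose
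non-empty members are uncountable.

For $\alpha\in S_p$ define $K_\alpha\subseteq S_p$ as follows. If $\alpha$ is a
limit point of $S_p$, let $K_\alpha$ consist of $\alpha$ and the terms of a strictly
increasing $\omega$-sequence in $S_p$ with supremum $\alpha$ (a \emph{ladder}).
Otherwise let $K_\alpha=\{\alpha\}$. For $\delta\le\omega_1$ let $\calI_\delta$ be
the ideal of all subsets of $\omega_1$ that are covered by finitely many
$K_\alpha$ with $\alpha<\delta$. Put $\calI=\calI_{\omega_1}$ and
\[
\C=\{B\mathbin{\triangle}I: B\in\B,\ I\in\calI\}.
\]
This is a subalgebra of $\calP(\omega_1)$. As the members of $\calI$ are countable,
$|\C|\le\cont$ and $\rho(B\mathbin{\triangle}I)=B$ is a well-defined homomorphism
$\rho:\C\to\B$. It fixes $\B$ pointwise and has kernel $\calI$.

By Lemma \ref{sigma} there is a $\sigma$-embedding of $\C$ into $\PNfin$, and we
identify $\C$ with its image. We show that the resulting embedding of $\B$ is ugly.
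So let $h$ be an automorphism of $\PNfin$ with $h[\B]=\B$.

\begin{claim}
For every $\alpha<\omega_1$, both $h(K_\alpha)$ and $h^{-1}(K_\alpha)$ lie below
members of $\calI$.
\end{claim}

By symmetry it is enough to treat $h$. The filter
$\calF=\{C\in\C:h(K_\alpha)\le C\}$ is countably generated, and hence so is the
filter $\rho[\calF]$ on $\B$. Say $\alpha\in S_p$. Then $K_\alpha\le B$ for all
$B\in p$, so $h[p]\subseteq\rho[\calF]$. But $h[p]$, like $p$, is an ultrafilter on
$\B$ that is not countably generated. The inclusion is therefore strict, and
$\0\in\rho[\calF]$. Thus $\calF$ meets $\calI$, which proves the Claim.

\medskip

By the Claim, for each $\alpha<\omega_1$ there is an $f(\alpha)<\omega_1$ such that
$h(K_\alpha)$ and $h^{-1}(K_\alpha)$ lie below members of $\calI_{f(\alpha)}$. The
ordinals $\delta<\omega_1$ that are closed under $f$ form a closed unbounded set, and
each of them satisfies
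\begin{equation}\label{closed}
\text{if $I\in\calI_\delta$, then $h(I)$ and $h^{-1}(I)$ lie below members of
$\calI_\delta$.}
\end{equation}

It suffices to prove that $B\subseteq h(B)$ for all $B\in\B$, since passing to
complements then gives equality. If this fails for $B$, there is a $p\in P$ with
$S_p\subseteq B\setminus h(B)$. As $S_p$ is stationary, we can pick a
$\delta\in S_p$ that is a limit point of $S_p$ and satisfies \eqref{closed}.

Use the Claim to find $I\in\calI$ with $h(K_\delta)\le I$. Since
$K_\delta\subseteq B\setminus h(B)$, we may replace $I$ by $I\cap h(B)$ and so assume
that $I\cap K_\delta=\emptyset$. Then $I$ is covered by finitely many $K_\alpha$
with $\alpha\ne\delta$. For $\alpha>\delta$ the set $K_\alpha\cap\delta$ is finite,
and $\calI_\delta$ contains all finite subsets of $\delta$. Hence
$J=I\cap\delta$ belongs to $\calI_\delta$. By \eqref{closed} there is a
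$J'\in\calI_\delta$ with $h^{-1}(J)\le J'$.

Let $\xi\in K_\delta\cap\delta$. Then $h(\{\xi\})\le I$, and by \eqref{closed} also
$h(\{\xi\})\le I'$ for some $I'\in\calI_\delta$. So $h(\{\xi\})\le I\cap I'\le J$,
and therefore $\{\xi\}\le h^{-1}(J)\le J'$. We have shown that
$K_\delta\cap\delta\subseteq J'$. This is a contradiction, because
$K_\delta\cap\delta$ is cofinal in $\delta$, whereas every member of $\calI_\delta$
is bounded in $\delta$.
\end{proof}

\begin{corollary}[$\CH$]\label{cor}
If $|\B|=\cont$ and $\mathfrak u(\B)>\omega$, then $\B$ has an ugly embedding. In
particular, Theorem \ref{old} holds.
\end{corollary}

\begin{proof}
Every non-zero element belongs to an ultrafilter, so Theorem \ref{main} gives the
first assertion. Given a base of an ultrafilter and any $B\in\B$, some member of
the base lies below $B$ or below $B^c$. Hence $\mathfrak r(\B)>\omega$ implies
$\mathfrak u(\B)>\omega$.
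\end{proof}

\section{Concluding remarks}

Question 4.5 of \cite{Be} concerns a stronger kind of rigidity, in which the identity
is the only automorphism of $\PNfin$ that maps the copy of $\B$ onto itself. Our
embedding, like the one in \cite[Theorem 3.5]{Be}, does not have this property. No
member of $\B$ splits the element $\{\xi\}$ of $\C$, so every automorphism of
$\PNfin$ supported below that element fixes $\B$ pointwise.

The assumption on ultrafilters in Theorem \ref{main} is needed only for the Claim.
It cannot simply be omitted: if $\B$ is countable, then all its automorphisms
extend, whichever embedding is used \cite[Section 2]{Be}. We do not know what the
exact condition is.

\begin{question}
Under $\CH$, is there an intrinsic description of the Boolean algebras of size
$\cont$ that have an ugly embedding?
\end{question}

\end{document}
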